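# A differential equation with state-dependent delay from electrodynamics: Newtonian data determine slow motions of three charges but not of four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ repelling point charges in three dimensions that interact through retarded and advanced Liénard–Wiechert fields. The Wheeler–Feynman equations and the purely retarded Synge equations are special cases. It is an old question whether the positions and velocities at one instant determine the motion, at least if the charges stay slow and far apart. We show that the answer depends on $N$. For $N\le3$ it is yes, for all masses and charges. For $N\ge4$ it is no, whenever the charge-to-mass ratios are not all equal. Uniqueness then fails on open sets of data of arbitrarily small energy, and some collinear data have a continuum of solutions. The proofs combine Lipschitz estimates for implicitly defined delays with an analysis of close encounters.

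**Mathematics subject classification 2020:** 34K43; 34K40; 70F10; 78A35

## 0 Introduction

The subject of this paper is the system

$$\frac{d}{dt}\frac{m_iv_i}{\sqrt{1-|v_i|^2}}=e_i\sum_{j\ne i}\sum_{\sigma=\pm1}\lambda_\sigma\big(E_{ij}^\sigma-\sigma\,v_i\times(n\times E_{ij}^\sigma)\big),\qquad i=1,\dots,N,\tag{0.1}$$

$$E_{ij}^\sigma=\frac{e_j}{(1+\sigma n\cdot v_j(s))^3}\left[\frac{(1-|v_j(s)|^2)(n+\sigma v_j(s))}{R^2}+\frac{n\times\big((n+\sigma v_j(s))\times a_j(s)\big)}{R}\right].\tag{0.2}$$

Here $q_i:\mathbb R\to\mathbb R^3$, $v_i=q_i'$ and $a_i=q_i''$. In each term the deviating time $s$ is defined implicitly by

$$s=t+\sigma R,\qquad R=|q_i(t)-q_j(s)|,\qquad n=\frac{q_i(t)-q_j(s)}{R}.\tag{0.3}$$

The system is neutral, and its delays and advances are state-dependent and unbounded.

It describes particles with masses $m_i>0$ and charges $e_i>0$, without self-interaction, in units in which the speed of light is one. The weights satisfy $\lambda_\pm\ge0$ and $\lambda_++\lambda_-=1$. For $\lambda_\pm=\frac12$ one obtains the Wheeler–Feynman, or Fokker–Schwarzschild–Tetrode, equations [14]. For $\lambda_-=1$ one obtains the Synge equations. With $q_{ij}=q_i-q_j$ and $r_{ij}=|q_{ij}|$, the Newtonian energy is

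$$H=\sum_i\tfrac12m_i|v_i|^2+\sum_{i<j}\frac{e_ie_j}{r_{ij}}.$$

For small $H$ the system is close to Newton's equations with Coulomb forces. One may therefore expect the *Newtonian data* $(q(0),v(0))$ to determine the motion. This expectation underlies attempts to replace (0.1) by ordinary differential equations, see [11].

Driver [7] pointed out that it needs proof. He confirmed it for two widely separated charges on a line, in the retarded case [7] and, for symmetric motions, in the Wheeler–Feynman case [8]. Zhdanov [15] studied the reduction of weakly relativistic retarded two-body problems to instantaneous equations. Existence results for two charges on a line are in [1, 3, 6], and for extended charges on finite time intervals in [2]. Several solutions have been found numerically for two charges at ultrarelativistic speeds [12]. The general uniqueness question is described as open in [5, 6].

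We answer it for slow motions. Newtonian data determine the motion of at most three charges (Theorem 1.7). They do not determine the motion of four or more (Theorem 1.9). The only systems that we leave undecided are those with $N\ge4$ in which all ratios $e_i/m_i$ coincide. The case $N=2$ is included for completeness. The difficulty in the uniqueness theorem is $N=3$, where a close encounter can be much shorter than the delays.

Our basic estimates resemble those in the analysis of a cell population model by Getto and Waurick [10]. They treat an implicit delay with the implicit function theorem and obtain bounds from a part of the equation that is linear in the unknown. They then use a Lipschitz estimate in a weak norm on sets that are bounded in a stronger norm, and pass from boundedness to compactness. We use this kind of Lipschitz estimate, and analogues of the other steps, with one more derivative, since (0.1) is affine in the accelerations. In addition we have to track how the Lipschitz constants depend on the distances.

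Section 1 states the results, beginning with those that hold for every $N$. Section 2 has one subsection of proofs for each subsection of Section 1. Section 3 is a discussion.

## 1 Tools and main results

### 1.1 Slow solutions

**Definition 1.1.** A solution $q\in C^2(\mathbb R,\mathbb R^{3N})$ of (0.1–0.3) is *$\delta$-slow* if $H\le\delta$ at all times and $q''$ is bounded.

We put $\delta=2\varepsilon^2$, replace $q(t)$ by $\varepsilon^2q(t/\varepsilon^3)$ and solve (0.1) for $a_i$. This gives

$$m_ia_i=\sum_{j\ne i}\sum_\sigma\lambda_\sigma e_ie_jK_{ij}^\sigma,\qquad K_{ij}^\sigma=\frac{P_\sigma}{R^2}+\varepsilon^2\frac{Q_\sigma a_j(s)}{R},\tag{1.1}$$

$$s=t+\sigma\varepsilon R,\qquad R=|q_i(t)-q_j(s)|.\tag{1.2}$$

The vector $P_\sigma$ and the matrix $Q_\sigma$ are evaluated at $(n,\varepsilon v_i(t),\varepsilon v_j(s))$. Expanding the cross products shows that

$$\begin{aligned}P_\sigma(n,v,w)&=\alpha_1n+\alpha_2v+\alpha_3w,\\ Q_\sigma(n,v,w)a&=-\alpha_0a+(l_1\cdot a)n+(l_2\cdot a)v+(l_3\cdot a)w.\end{aligned}\tag{1.3}$$

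The scalars $\alpha_k$ and the vectors $l_k$ are smooth for $|n|=1$ and $|v|,|w|\le\frac12$. For $v=w=0$ one has $\alpha_0=\alpha_1=1$.

We call a $C^2$-solution of (1.1–1.2) *admissible* if $H\le2$ on $\mathbb R$ and $a$ is bounded. These are exactly the rescaled $\delta$-slow solutions. Time reversal interchanges $\lambda_+$ and $\lambda_-$.

From now on $\varepsilon$ is sufficiently small. The letters $c,C$ denote positive constants that do not depend on $\varepsilon$ or on the solution. We write

$$\rho=\min_{i\ne j}r_{ij},\qquad F_i=\sum_{j\ne i}\frac{e_ie_jq_{ij}}{r_{ij}^3}.$$

If $H\le2$, then $|v|\le C$ and $\rho\ge c$. We use the following classical result, see [13, Theorem 5.28].

**Theorem 1.2 (Schauder–Tychonoff).** *A continuous map of a nonempty compact convex subset of a locally convex Hausdorff space into itself has a fixed point.*

Our first lemma provides the bounds in the stronger norm.

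**Lemma 1.3.** *Every admissible solution is $C^3$. The functions $A_i=|a_i|+|a_i'|$ satisfy*

$$A_i(t)\le C\sum_{j\ne i}\sum_\sigma\left(\frac1{r_{ij}(t)^2}+\frac{\varepsilon^2A_j(s)}{r_{ij}(t)}\right).\tag{1.4}$$

*Moreover $\|A_i\|_{L^\infty}+\|A_i\|_{L^1}\le C$ and $\|m_ia_i-F_i\|_{L^1}\le C\varepsilon$.*

The second lemma lets the data depend on the solution. Let $\mathcal Q$ be the set of $C^1$-curves $q:\mathbb R\to\mathbb R^{3N}$ with $H\le2$, in the topology of $C^1_{\rm loc}$.

**Lemma 1.4.** *Let $\Theta\subset\mathbb R^k$ be nonempty, compact and convex. Suppose that Newtonian data with $H\le\frac32$ are assigned continuously to each $\theta\in\Theta$. Let $\Psi:\Theta\times\mathcal Q\to\Theta$ be continuous. Then there are $\theta\in\Theta$ and an admissible solution $q$ with the data assigned to $\theta$ such that $\Psi(\theta,q)=\theta$. If all positions and velocities in the data lie in one plane through the origin, $q$ can be chosen in that plane.*

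The third lemma bounds the growth of a perturbation during one encounter. For $t_0\le t_*$ and $r_*>0$ we define

$$d(t)=r_*+|t-t_*|,\qquad\kappa(t)=r_*+\big(t_*-\max\{t,t_0\}\big)_+,\tag{1.5}$$

$$\|z\|_I=\sup_I\kappa\Big(\frac{|z|}{d}+|z'|\Big)+\int_I\kappa|z''|.$$

**Lemma 1.5.** *Let $I\ni t_0$ be a compact interval. Suppose that $|z''|\le k|z|+G$ on $I$, with integrable $k,G\ge0$. Then*

$$\|z\|_I\le4\exp\Big(\int_Id\cdot k\Big)\Big(|z(t_0)|+\kappa(t_0)|z'(t_0)|+\int_I\kappa G\Big).$$

### 1.2 At most three charges

Let $q,\tilde q$ be admissible. We set $z=q-\tilde q$, $D(t)=\max_{i,j}r_{ij}(t)$ and

$$[z]_J=\sup_J(|z|+|z'|)+\int_J|z''|.$$

**Proposition 1.6.** *Let $N\le3$. For each sufficiently small $\eta>0$ there is a constant $C$ such that the following holds for small $\varepsilon$. If $t_0\in\mathbb R$, $D=D(t_0)$ and $J_p=[t_0-p\eta D,\,t_0+p\eta D]$, then*

$$[z]_{J_1}\le CD^2\big(|z(t_0)|+|z'(t_0)|\big)+C\varepsilon D^{-16}[z]_{J_4}.\tag{1.6}$$

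This leads to our first main result. It places no restriction on the size or shape of the configuration.

**Theorem 1.7.** *Let $N\le3$. There is a $\delta>0$, depending only on the masses and charges, such that two $\delta$-slow solutions of (0.1–0.3) with the same Newtonian data coincide on $\mathbb R$.*

### 1.3 Four or more charges

Let $N\ge4$ and suppose that the ratios $e_i/m_i$ are not all equal. After relabeling and, if necessary, reversing time, we have

$$\Delta:=\frac{e_1}{m_1}-\frac{e_2}{m_2}\ne0,\qquad\lambda_+>0.$$

We fix a motion $\bar x_1\le\bar x_2\le\bar x_3$ of the masses $m_1,m_2,m_3$ on a line, with elastic collisions and kinetic energy one. We call it the *billiard*. Its first three collisions are required to be binary, to occur at times $0<\tau_1<\tau_2<\tau_3$, and to involve the pairs $(1,2)$, $(2,3)$, $(1,2)$.

Such a motion exists for all masses. Let particle 1 hit the resting particle 2. Let particle 3 arrive later from the right, fast enough to send 2 back to 1. Then rescale time.

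For a small constant $\gamma>0$ we put

$$h=\frac{\tau_3-\tau_1+\gamma}{2},\qquad\ell=\varepsilon^{-20},\qquad L=\frac{h\ell}{\varepsilon},\qquad\vartheta=\frac{\varepsilon^2}{L}=\frac{\varepsilon^{23}}h.$$

We write $q_i=(x_i,q_i^\perp)\in\mathbb R\times\mathbb R^2$ and define Newtonian data on the $x$-axis as follows:

- particle $i\le3$ has position $\ell\bar x_i(0)$ and velocity $\bar x_i'(0)$;
- particle 4 rests at $L$;
- particle $i\ge5$ rests at $i\varepsilon^{-60}$.

The *data $(\chi,u)$* arise from these in two steps. We give particle 1 the transverse velocity $\vartheta^2u$, where $u\in\mathbb R^2$ and $|u|\le U$. Then we add a vector $\chi\in\mathbb R^{6N}$ with $|\chi|<\varepsilon^{50}$. For fixed $U$, the energy of these data tends to one as $\varepsilon\to0$.

Particle 4 acts as a mirror. The advanced field of the third collision moves it, and its own advanced field reaches particles 1 and 2 near the time $(\tau_3-2h)\ell=(\tau_1-\gamma)\ell$. This is just before the first collision.

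Let $t_1=0$, and for $k=1,2,3$ let $t_{k+1}=(\tau_k+2\gamma)\ell$ and $T_k=[t_k,t_{k+1}]$. We measure the offset in the third encounter by the continuous functional

$$\beta:\mathcal Q\to\mathbb R^2,\qquad\beta(q)=\int_{T_3}\frac{q_{12}^\perp}{r_{12}^3}\,dt\Big/\int_{T_3}\frac{dt}{r_{12}^3}.\tag{1.7}$$

**Proposition 1.8.** *There are $\gamma,U,C_0>0$ with the following properties.*

*(a) Let $C'>0$. For small $\varepsilon$, every admissible solution with data $(\chi,u)$ and $|u|=U$ satisfies $u\cdot\beta>C'$.*

*(b) For every compact $\mathcal K\subset(0,\infty)$ there is $g_{\mathcal K}>0$ such that, for small $\varepsilon$, every admissible solution with data $(\chi,u)$ and $|\beta|\in\mathcal K$ satisfies*

$$g_{\mathcal K}\le|u|\le C_0\min\{|\beta|,|\beta|^{-1}\},\qquad\angle(-u,\beta)<\frac\pi4.$$

Thus $|u|$ is small both for small and for large offsets, but not in between. This yields our second main result.

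**Theorem 1.9.** *Let $N\ge4$, suppose that the ratios $e_i/m_i$ are not all equal, and let $\delta>0$ be arbitrary.*

*(a) There is a nonempty open subset of $\mathbb R^{6N}$, each point of which is the Newtonian data of at least two $\delta$-slow solutions of (0.1–0.3).*

*(b) There are Newtonian data with all positions and velocities along one line that have a $\delta$-slow solution leaving this line. Its rotations about the line form a continuum of $\delta$-slow solutions with the same data.*

In particular, for such systems no equation $q''=\Phi(q,q')$ with locally Lipschitz $\Phi$ is satisfied by all $\delta$-slow solutions, however small $\delta$ is.

## 2 Proofs of Section 1

### 2.1 Slow solutions – proofs of 1.1

Let $q\in\mathcal Q$. The right hand side of (1.2) is a contraction in $s$, so $s$ exists and is unique. Also $R>0$, since $R=0$ would give $s=t$ and $r_{ij}(t)=0$. By the implicit function theorem $s$ is $C^1$ in $t$, and

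$$s'=\frac{1+\sigma\varepsilon n\cdot v_i(t)}{1+\sigma\varepsilon n\cdot v_j(s)}=1+O(\varepsilon),\qquad q_i(t)-q_j(s)=q_{ij}(t)+O(\varepsilon r_{ij}(t)).\tag{2.1}$$

The map $q\mapsto s$ is continuous in $C^1_{\rm loc}$. We will often use (2.1) to substitute $s$ for $t$ in integrals. By (1.3) and (2.1),

$$\Big|K_{ij}^\sigma-\frac{q_{ij}}{r_{ij}^3}\Big|\le C\varepsilon\Big(\frac1{r_{ij}^2}+\frac{|a_j(s)|}{r_{ij}}\Big).\tag{2.2}$$

The next estimate is a particle version of the interaction Morawetz inequality [4].

**Lemma 2.1.** *Let $q\in\mathcal Q$ have Lipschitz velocities and let $f_i=m_ia_i-F_i$. Then $\int_I\rho^{-2}\le C+C\int_I|f|$ for every interval $I$.*

*Proof.* Put $n_{ij}=q_{ij}/r_{ij}$, $n_{jj}=0$ and $M=\sum_{i<j}m_im_jr_{ij}$. Then $|M'|\le C$. Convexity of the norm gives

$$M''\ge\sum_jm_j\sum_in_{ij}\cdot(F_i+f_i).$$

For each $j$,

$$\sum_in_{ij}\cdot F_i=\sum_{i<k}\frac{e_ie_k}{r_{ik}^2}\,n_{ik}\cdot(n_{ij}-n_{kj}).$$

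Every summand is nonnegative, because the subgradient of $x\mapsto|x-q_j|$ is monotone. For $k=j$ the summand equals $e_ie_k/r_{ik}^2$. Hence $M''\ge c\rho^{-2}-C|f|$, and integration gives the claim. ∎

**Proof of Lemma 1.3.** Write (1.1) as $a=a^0+\mathcal La$, where $a^0$ collects the terms with $P_\sigma$. For fixed $q$ the operator $\mathcal L$ is linear. It has norm at most $C\varepsilon^2$ on $L^\infty$ and on the bounded continuous functions. Thus $\|a\|_{L^\infty}\le C$ and $a=\sum_k\mathcal L^ka^0$.

The bound on $a$ shows that $a^0$ lies in the space of bounded $C^1$-functions with bounded derivative, and that $\mathcal L$ has norm at most $C\varepsilon^2$ on this space. Hence $a$ is $C^1$ and $A_i\le C$. Differentiating (1.1) gives (1.4).

Let $V(T)=\int_{-T}^T(\rho^{-2}+\sum_iA_i)$. For large $T$ the deviating times of $[-T,T]$ lie in $[-2T,2T]$. Lemma 2.1, (2.2) and (1.4) then give

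$$V(T)\le C+C\varepsilon V(2T).$$

Since $V(T)\le CT$, iteration yields $V\le C$. The last assertion follows from (2.2). ∎

**Proof of Lemma 1.4.** For a small constant $c_0$ let

$$\mathcal B=\{f\in L^\infty(\mathbb R,\mathbb R^{3N}):\|f\|_{L^\infty}\le1,\ \|f\|_{L^1}\le c_0\}.$$

This set is convex, and it is compact and metrizable in the weak* topology. For $(\theta,f)\in\Theta\times\mathcal B$ we solve the ordinary differential equation $m_ia_i=F_i+f_i$ with the data assigned to $\theta$. Since $|(\sqrt H)'|\le C|f|$, the solution $q$ is global and lies in $\mathcal Q$ if $c_0$ is small. By Lemma 2.1, $a$ and $\rho^{-2}$ are bounded in $L^1\cap L^\infty$.

Let $\Gamma_i(\theta,f)$ be the right hand side of (1.1) along $q$, minus $F_i$. By (2.2) its norms in $L^1$ and $L^\infty$ are at most $C\varepsilon$. So $\Gamma(\theta,f)\in\mathcal B$.

To see that $\Gamma$ is continuous, let $(\theta^k,f^k)\to(\theta,f)$. The Arzelà–Ascoli theorem and uniqueness for the ordinary differential equation give $q^k\to q$ in $C^1_{\rm loc}$. Hence the coefficients in (1.1) converge locally uniformly. The bounded functions

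$$a_j^k\circ s^k=\frac{(v_j^k\circ s^k)'}{(s^k)'}$$

converge weak* to $a_j\circ s$. This proves continuity.

By Theorem 1.2 the map $(\theta,f)\mapsto(\Psi(\theta,q),\Gamma(\theta,f))$ has a fixed point. There $a=a^0+\mathcal La$ in $L^\infty$, and the Neumann series shows that $a$ is continuous. So $q$ is admissible. For the last assertion we restrict $\mathcal B$ to forces in the given plane. By (1.3), $\Gamma$ preserves this restriction. ∎

**Proof of Lemma 1.5.** We have $\kappa\le d$. For $t'$ between $t_0$ and $t$,

$$\kappa(t)\le\kappa(t'),\qquad\kappa(t)|t-t'|\le d(t)\kappa(t').$$

This is immediate for $t\le t_*$. For $t>t_*$ it follows from $r_*(x+y)\le(r_*+x)(r_*+y)$ for $x,y\ge0$. Put

$$w(t)=|z(t_0)|+\kappa(t_0)|z'(t_0)|+\Big|\int_{t_0}^t\kappa|z''|\Big|.$$

Taylor's formula gives $\kappa|z'|\le w$ and $\kappa|z|\le d\cdot w$. Hence $\kappa|z''|\le d\cdot kw+\kappa G$. Gronwall's inequality on each side of $t_0$ finishes the proof. ∎

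### 2.2 At most three charges – proofs of 1.2

We fix $t_0$ and write $D=D(t_0)\ge c$ and $z_0=|z(t_0)|+|z'(t_0)|$. A tilde marks quantities belonging to $\tilde q$. We choose $\eta$ first and $\varepsilon$ afterwards.

#### 2.2.1 Geometry of a time window

By Lemma 1.3, $[z]_{J_1}\le z_0+CD$. So (1.6) holds if $z_0\ge\eta D$, and we assume $z_0<\eta D$. On $J_6$, both $r_{ij}$ and $\tilde r_{ij}$ then differ from $r_{ij}(t_0)$ by at most $C_1\eta D$, with $C_1$ independent of $\eta$. All delays and advances there are at most $C\varepsilon D$. We distinguish two cases and define a cluster $\mathcal C$ in each.

*Case I: $\rho(t_0)\ge2C_1\eta D$.* This always holds for $N=2$. All distances on $J_6$ lie between $C_1\eta D$ and $2D$. We let $\mathcal C$ consist of all particles. In this case constants may depend on $\eta$.

*Case II: $N=3$ and, say, $r_{12}(t_0)<2C_1\eta D$.* On $J_6$ we have $\rho=r_{12}\le3C_1\eta D$, and the other two distances lie in $[D/2,2D]$. The same is true for $\tilde q$. In particular $1/D\le C\eta$. We let $\mathcal C=\{1,2\}$. In this case only constants with a subscript $\eta$ depend on $\eta$.

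Since $A_j\le C$, (1.4) gives $A_i\le C/\min_{j\ne i}r_{ij}$. We insert this into (1.4) once more and use that $\rho(s)\ge\rho(t)/2$ when $i,j\in\mathcal C$. Together with $\|A_j\|_{L^1}\le C$ we obtain on $J_5$, for both solutions,

$$A_i\le\frac C{\rho^2}\quad(i\in\mathcal C),\qquad\text{and in Case II}\qquad A_3\le\frac CD,\quad\int_{J_5}A_3\le\frac CD.\tag{2.3}$$

**Lemma 2.2.** *After exchanging $q$ and $\tilde q$ and reversing time if necessary, there are $t_*\ge t_0$ and $r_*>0$ such that, with (1.5) and $k=(\rho^{-2}+\tilde\rho^{-2})/\rho$,*

$$c\le\kappa\le d\le CD\quad\text{and}\quad c\,d^{2/3}\le\rho\le Cd\quad\text{on }J_5,\qquad\int_{J_5}(\rho^{-2}+d\cdot k)\le C.$$

The number $D$ is kept fixed in the exchange.

*Proof.* In Case I take $t_*=t_0$ and $r_*=D$.

In Case II put $\mu=e_1e_2(m_1^{-1}+m_2^{-1})$. By (2.2) and the bounds for $A_j$, on $J_5$ we have

$$q_{12}''=\frac{\mu q_{12}}{\rho^3}+G,\qquad|G|\le\frac{C(\varepsilon+\eta^2)}{\rho^2}.$$

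Let $\mathcal E=\frac12|q_{12}'|^2+\mu/\rho$ and $\nu=\max_{J_5}\sqrt{\mathcal E}\le C$. From $\rho''\ge\mu/(2\rho^2)$ we get $\int_{J_5}\rho^{-2}\le C\nu$. Since $|(\sqrt{\mathcal E})'|\le C|G|$, it follows that $\mathcal E\ge\nu^2/2$ on $J_5$. Thus

$$(\rho^2/2)''=|q_{12}'|^2+\frac\mu\rho+q_{12}\cdot G\ge\frac{\nu^2}4.$$

All of this also holds for $\tilde q$, and we arrange that $\tilde\nu\le\nu$.

Let $\rho$ attain its minimum $r_*$ over $J_5$ at $t_*$. By time reversal we may assume $t_*\ge t_0$. Then $\rho^2\ge r_*^2+\nu^2(t-t_*)^2/4$, so $\rho\ge c\nu d$. Therefore

$$\int_{J_5}d\cdot k\le\frac{C(\nu+\tilde\nu)}{\nu}\le C.$$

Finally, $\nu^2\ge\mu/\rho$ gives $\rho^3\ge c\,d^2$. The other inequalities follow from $c\le r_*\le D$ and $|\rho'|\le C$. ∎

#### 2.2.2 Lipschitz estimates

We fix $(i,j,\sigma)$ and $t\in J_4$, and suppose that $\tilde r_{ij}(t)$ is comparable to $r=r_{ij}(t)$. Let $X=q_i(t)-q_j(s)$ and

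$$Z=|z_i'(t)|+\sup\{|z_j'(t')|:t'\text{ between }t\text{ and }\tilde s\}.$$

We have $|s-\tilde s|\le\varepsilon|X-\tilde X|$ and $|X-\tilde X|\le|z_i(t)-z_j(\tilde s)|+C|s-\tilde s|$. Hence

$$\frac{|s-\tilde s|}\varepsilon\le|X-\tilde X|\le C\big(|z_i(t)|+|z_j(t)|+\varepsilon rZ\big).\tag{2.4}$$

We write $a_j(s)-\tilde a_j(\tilde s)=z_j''(\tilde s)+\int_{\tilde s}^sa_j'$, and treat the velocities in the same way. Smoothness of $P_\sigma$ and $Q_\sigma$ then yields

$$\begin{aligned}|K_{ij}^\sigma-\tilde K_{ij}^\sigma|\le{}&C\Big(\frac1{r^2}+\frac{\varepsilon|\tilde a_j(\tilde s)|}r\Big)\Big(\frac{|z_i(t)|+|z_j(t)|}r+\varepsilon Z\Big)\\&+\frac{C\varepsilon}r|z_j''(\tilde s)|+\frac{C\varepsilon}r\Big|\int_s^{\tilde s}A_j\Big|.\end{aligned}\tag{2.5}$$

This is our counterpart of the property (Lb) in [10]. We call the last term the *shift term*. Suppose that for all $t$ in a set $I$ the interval between $s$ and $\tilde s$ lies in a set $I'$. Then Fubini's theorem and $s'\ge\frac12$ give

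$$\int_I\Big|\int_s^{\tilde s}A_j\Big|\,dt\le4\sup_I|s-\tilde s|\int_{I'}A_j.\tag{2.6}$$

**Proof of Proposition 1.6.** Choose $p\in\{1,3\}$ such that $|t-t_*|\ge\eta D/2$ on $J_{p+1/2}\setminus J_p$. On this set $\rho\ge c_\eta D^{2/3}$, by Lemma 2.2.

Let $I_m=J_{p+m/220}$ for $0\le m\le110$. The deviating times of $I_m$ lie in $I_{m+1}$, and those of $I_m\setminus I_1$ lie in $I_{m+1}\setminus I_0$. With $z_{\mathcal C}=(z_i)_{i\in\mathcal C}$ we define

$$\mathcal N_m=\|z_{\mathcal C}\|_{I_m},\qquad\mathcal M_m=\sup_{I_m}\Big(\frac{|z_3|}D+|z_3'|\Big)+\int_{I_m}|z_3''|,\qquad S_m=\mathcal N_m+\mathcal M_m,$$

except that $\mathcal M_m=0$ in Case I. On $I_m$ we have $|z_{\mathcal C}|/D+|z_{\mathcal C}'|\le C\mathcal N_m$. Below, $m\ge2$.

*Step 1: forces within the cluster.* At times when $|z_{\mathcal C}|\ge\rho/4$, (2.3) gives $|z_{\mathcal C}''|\le Ck|z_{\mathcal C}|$ directly, and nothing else needs to be estimated.

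At all other times (2.5) applies to $i,j\in\mathcal C$. Both $s$ and $\tilde s$ are within $C\varepsilon\rho(t)\le d(t)/2$ of $t$. On that range $\rho$ and $\tilde\rho$ are comparable to $\rho(t)$, and $\kappa$ is comparable to $\kappa(t)$. By (2.3–2.5),

$$|K_{ij}^\sigma-\tilde K_{ij}^\sigma|\le Ck|z_{\mathcal C}(t)|+\frac{C\varepsilon Z}{\rho^2}+\frac{C\varepsilon|z_j''(\tilde s)|}\rho.$$

We multiply the last two terms by $\kappa$ and integrate. The times in $I_1$ contribute at most $C\varepsilon\mathcal N_2$. Those in $I_m\setminus I_1$ contribute at most $C_\eta\varepsilon D^{-1/3}\mathcal N_{m+1}$.

*Step 2: the force of particle 3 on the cluster in Case II.* Here $r$ is comparable to $D$ and $|\tilde a_3|\le C/D$. By (2.4), $|s-\tilde s|\le C\varepsilon D(\mathcal N_m+\mathcal M_{m+1})$ on $I_m$.

The term with $|z_i(t)|$ in (2.5) is at most $Ck|z_{\mathcal C}(t)|$. By (2.3) and (2.6), the integral of the other terms over $I_m$ is at most

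$$\frac CD\big(\mathcal M_m+\varepsilon\mathcal N_m+\varepsilon\mathcal M_{m+1}\big).$$

Since $\kappa\le CD$, Steps 1 and 2 and Lemma 1.5 give, in both cases,

$$\mathcal N_m\le CDz_0+C\mathcal M_m+C\varepsilon(\mathcal N_m+\mathcal M_{m+1})+C_\eta\varepsilon D^{-1/3}S_{m+1}.\tag{2.7}$$

*Step 3: the force on particle 3 in Case II.* We integrate (2.5) over $I_m$ and use $\|\tilde a\|_{L^1}\le C$. Without the shift term the result is at most $C(S_m+\varepsilon S_{m+1})/D$.

By (2.4) and (2.6), the shift term contributes at most $C\varepsilon S_2$ on $I_1$. On $I_m\setminus I_1$ it contributes at most $C_\eta\varepsilon D^{-1/3}S_{m+1}$, because $A_j\le C_\eta D^{-4/3}$ on $I_{m+1}\setminus I_0$ for $j\in\mathcal C$. Thus

$$\mathcal M_m\le Cz_0+\frac{CS_m}D+C\varepsilon S_2+C_\eta\varepsilon D^{-1/3}S_{m+1}.\tag{2.8}$$

*Step 4: iteration.* We insert (2.8) for $m$ and $m+1$ into (2.7), add (2.8), and use $S_2\le S_m$. On the right hand side $S_m$ then has the coefficient $C\varepsilon$ in Case I, and $C(\varepsilon+1/D)\le C(\varepsilon+\eta)$ in Case II. It can be absorbed, and we obtain

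$$S_m\le CDz_0+C_\eta\varepsilon D^{-1/3}S_{m+2}.$$

Applying this 54 times gives $S_2\le CDz_0+C_\eta\varepsilon D^{-18}S_{110}$. Since $[z]_{J_1}\le CDS_2$ and $S_{110}\le CD[z]_{J_4}$, (1.6) follows. ∎

#### 2.2.3 Uniqueness on the real line

**Proof of Theorem 1.7.** Let $z(0)=z'(0)=0$ and fix $\eta$. For an integer $n\ne0$ let $n^-$ be its neighbor closer to zero. Define

$$t_0=0,\qquad D_n=D(t_n),\qquad t_n=t_{n^-}+\operatorname{sgn}(n)\,\eta D_{n^-}.$$

Then $t_n\to\pm\infty$ as $n\to\pm\infty$. Let $Z_n$ be the value of $[z]_{J_1}$ for the window centered at $t_n$.

For small $\eta$ we have $D_n/2\le D(t)\le2D_n$ on the window $J_4$ centered at $t_n$. So this window lies in $[t_{n-8},t_{n+8}]$, and (1.6) gives

$$Z_n\le CD_n^2Z_{n^-}+C\varepsilon D_n^{-16}\max_{|l-n|\le8}Z_l.\tag{2.9}$$

For $n=0$ the first term is absent.

Choose $C_2\ge2C$ so large that $C_2D_n^2\ge2$ for all $n$. Put $w_0=1$ and $w_n=C_2D_n^2w_{n^-}$. Then $w_l\le CD_n^{16}w_n$ for $|l-n|\le8$. Also $Z_n\le C(1+|t_n|+D_n)=O(2^{|n|})$, so $Z_*=\sup_nZ_n/w_n$ is finite.

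Now (2.9) yields $Z_*\le(\frac12+C\varepsilon)Z_*$. Hence $z=0$ for small $\varepsilon$, and the theorem holds with $\delta=2\varepsilon^2$. ∎

### 2.3 Four or more charges – proofs of 1.3

Up to the end of the proof of Proposition 1.8 we consider an arbitrary sequence $\varepsilon\to0$ of admissible solutions with data $(\chi,u)$. The symbol $o(\cdot)$ refers to this sequence. Constants may depend on $\gamma$ and $U$ unless we say otherwise. The equations of motion are used only for $|t|\le C\ell$.

#### 2.3.1 The billiard limit

We say that $q$ *follows the billiard at time $\tau\ell$* if, for $i\le3$,

$$q_i(\tau\ell)/\ell\to(\bar x_i(\tau),0),\qquad v_i(\tau\ell)\to(\bar x_i'(\tau),0).$$

Let $T_k^+=[t_k-\gamma\ell,\,t_{k+1}+\gamma\ell]$. For the $k$-th collision we denote the colliding pair by $(i,j)$, in either order, and put $r=r_{ij}$ and $\mu=e_ie_j(m_i^{-1}+m_j^{-1})$.

**Lemma 2.3.** *Let $\gamma$ be small and suppose that $q$ follows the billiard at $t_k$. Then it does so, locally uniformly in $\tau$, on the whole collision-free interval containing $t_k/\ell$.*

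*On $T_k^+$ all distances other than $r$ are at least $c\ell$, and*

$$q_{ij}''=\frac{\mu q_{ij}}{r^3}+G,\qquad\int_{T_k^+}|G|=o(1).$$

*The momentum of the pair, its energy $\frac12|q_{ij}'|^2+\mu/r$ and the velocity of the third particle are constant there up to $o(1)$.*

*The minimum $r_{\min}$ of $r$ on $T_k^+$ is $o(\ell)$ and is attained at a time $t_*=\tau_k\ell+o(\ell)$. Moreover*

$$c(r_{\min}+|t-t_*|)\le r(t)\le C(r_{\min}+|t-t_*|).\tag{2.10}$$

*Proof.* By Lemma 1.3 the non-Coulomb forces have total impulse $O(\varepsilon)$. A Coulomb force acting over a distance of at least $c\ell$ has impulse $O(1/\ell)$ in time $O(\ell)$. A continuity argument gives the first assertion, and hence $r(\tau_k\ell)=o(\ell)$.

Speeds are bounded. So for small $\gamma$ the other distances stay above $c\ell$ until time $(\tau_k+3\gamma)\ell$. This gives the equation for $q_{ij}$ and the conservation statements.

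The energy of the pair is at least $c$, so $(r^2/2)''\ge c-r|G|$. For $t,t'\in T_k^+$ it follows that

$$r(t)^2\ge r(t')^2+2r(t')r'(t')(t-t')+c(t-t')^2-o(1)\big(r(t')+|t-t'|\big)|t-t'|.$$

The choice $t'=\tau_k\ell$ shows that $t_*=\tau_k\ell+o(\ell)$. In particular $r'(t_*)=0$. The choice $t'=t_*$ now gives the lower bound in (2.10). The upper bound follows from $|r'|\le C$. ∎

#### 2.3.2 Amplification of transverse displacements

Let $\omega\in\mathbb R^2$ be a unit vector, which may depend on $\varepsilon$. Put

$$y_i=\omega\cdot q_i^\perp,\qquad Y_i=\frac{|y_i|}\ell+|y_i'|,\qquad\bar y=\frac{y_i(t)-y_j(s)}R.$$

By (1.3), the component of any $K_{ij}^\sigma$ in the direction $(0,\omega)$ is

$$\begin{aligned}&(1+O(\varepsilon))\frac{\bar y}{R^2}-(1+O(\varepsilon))\frac{\varepsilon^2y_j''(s)}R+O\Big(\frac\varepsilon{R^2}\big(|y_i'(t)|+|y_j'(s)|\big)\Big)\\&\qquad+O\Big(\frac{\varepsilon^2|a_j(s)|}R\big(|\bar y|+\varepsilon|y_i'(t)|+\varepsilon|y_j'(s)|\big)\Big).\end{aligned}\tag{2.11}$$

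Suppose that one index is 4 and the other is at most 3. Then $R=L(1+O(\varepsilon))$ and $s=t+\sigma h\ell+O(\varepsilon\ell)$. So (2.11) becomes

$$-\vartheta\frac d{dt}\big[y_j'(s)\big]+O\big(\varepsilon\vartheta|y_j''(s)|\big)+O\Big(\vartheta\big(\ell^{-1}+\varepsilon|a_j(s)|\big)\big(Y_i(t)+Y_j(s)\big)\Big).\tag{2.12}$$

The constants in (2.12) do not depend on $\gamma$ or $U$. The forces of particles $j\ge5$ on the first four particles have $L^1$-norm $O(\varepsilon^{60})=o(\vartheta^2)$ on $|t|\le C\ell$.

Since $Y_j\le C$ and $\|a\|_{L^1}\le C$, (2.12) with $i=4$ gives $\int|y_4''|\le C\vartheta$ and $Y_4\le C\vartheta$ on such time intervals.

For $i\le3$ let $\varphi_i$ be the contribution of the particles $j\ge4$ to $y_i''$, leaving out the part of the error in (2.12) that is bounded in terms of $Y_i(t)$. Then

$$\int_{|t|\le C\ell}|\varphi_i|\le C\vartheta^2.\tag{2.13}$$

We write $y=(y_1,y_2,y_3)$ and $B_k=\vartheta^2\ell^k$. Note that $B_1\le B_2=\varepsilon^6/h^2\to0$.

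**Lemma 2.4.** *Let $k\in\{1,2\}$ and $B=B_k$. Suppose that $q$ follows the billiard at $t_k$, and that $|y(t_k)|+\ell|y'(t_k)|\le CB$ for every $\omega$.*

*(a) The solution follows the billiard at $t_{k+1}$. On $T_k$ one has $|y'|\le CB$, and $|y|\le CB$ up to time $t_*+1$. Both $m_iy_i'+m_jy_j'$ and the transverse velocity of the third particle are $o(B)$ on $T_k$.*

*(b) Let $\xi=y_i-y_j$, and let $\xi_0$ solve $\xi_0''=\varphi_i-\varphi_j$ with the same data as $\xi$ at $t_k$. If $\xi_0(\tau_k\ell)\ge c_1B$ for some $c_1>0$, then $\xi'\ge c_2B$ on $[t_*+1,t_{k+1}]$ for some $c_2>0$.*

*Proof.* (a) We use (1.5) with $t_0=t_k$ and $r_*=1$. By Lemma 2.3 all distances are at least $c\,d$ on $T_k^+$. For $l\le3$ we define $g_l$ by

$$y_l''=\sum_{l'\le3,\ l'\ne l}\frac{e_le_{l'}}{m_l}\frac{y_l-y_{l'}}{r_{ll'}^3}+\varphi_l+g_l.\tag{2.14}$$

Let $T_k\subset I\subset I'\subset T_k^+$ be intervals such that $I'$ contains the deviating times of $I$ among particles $1,2,3$. On $I'$ we have $|y|/d+|y'|\le\|y\|_{I'}$. So (2.11) and (2.12) give, on $I$,

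$$|g|\le C\varepsilon\|y\|_{I'}\Big(\frac1{d^2}+\frac1d\sum|a(s)|\Big)+\frac{C\varepsilon}d\sum|y''(s)|.$$

The sums run over the deviating times, in the last sum only over those among particles $1,2,3$. Hence

$$\int_Id\cdot|g|\le C\varepsilon\log\ell\,\|y\|_{I'}\le\sqrt\varepsilon\,\|y\|_{I'}.$$

The coefficients in (2.14) are at most $Cd^{-3}$. Lemma 1.5 and (2.13) therefore yield

$$\|y\|_I\le CB+C\sqrt\varepsilon\,\|y\|_{I'}.$$

We also have $\|y\|_{T_k^+}\le C\ell$ and $\varepsilon^{50}\ell=o(B)$. The delays among particles $1,2,3$ are $O(\varepsilon\ell)$, so we can iterate 100 times and still have one step to spare. This gives

$$\|y\|_{T_k}\le CB,\qquad\int_{T_k}d\cdot|g|=o(B).$$

The bounds for $y$ and $y'$ follow. The Coulomb terms in (2.14) that involve the third particle are $O(B/\ell^2)$ on $T_k$, and $O(B/\ell^3)$ up to time $t_*+1$. Integrating (2.14) gives the two $o(B)$ statements.

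These bounds hold for every $\omega$. Hence $|q_{ij}^\perp|\le CBd=o(r)$, and $x_i-x_j$ keeps its sign on $T_k$. By (2.10), $q_{ij}'$ is constant up to $o(1)$ after time $t_*+\sqrt\ell$. Its transverse part is $o(1)$, and its modulus is the initial one up to $o(1)$. Since the particles do not pass each other, the relative velocity is reversed. By conservation of momentum, $q$ follows the billiard at $t_{k+1}$.

The reversal also requires $c\le\int_{T_k}r^{-2}\le C/r_{\min}$. So $r_{\min}\le C$.

(b) By the preceding estimates, $\xi''=\mu\xi/r^3+\xi_0''+\hat g$ with

$$\int_{T_k}|\hat g|+\int_{t_k}^{t_*+1}d\cdot|\hat g|=o(B).$$

Moreover $|\xi_0'|\le CB/\ell$. Put $t_-=t_*-\sqrt\ell$. Then $\int_{t_k}^{t_-}d\cdot|\xi|/r^3=o(B)$. Since $t-t'\le d(t')$ for $t'\le t\le t_*+1$, Taylor's formula gives

$$\xi(t)=\xi_0(\tau_k\ell)+o(B)+\int_{t_-}^t(t-t')\frac{\mu\xi(t')}{r(t')^3}\,dt',\qquad t_-\le t\le t_*+1.$$

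By continuity, $\xi\ge c_1B/2$ on this interval. Likewise,

$$\xi'(t)=o(B)+\int_{t_-}^t\frac{\mu\xi}{r^3},\qquad t_-\le t\le t_{k+1}.$$

As $r_{\min}\le C$, the interval $[t_*,t_*+1]$ contributes at least $c\,c_1B$. Another continuity argument shows that $\xi$ stays positive afterwards and that $\xi'\ge c_2B$. ∎

The hypothesis of Lemma 2.4 holds for $k=1$ by the choice of the data, and then for $k=2$ by part (a). So Lemma 2.3 applies for $k=3$. We define

$$b(\omega)=\tau_1\,\omega\cdot u+\frac1{\vartheta^2}\int_0^{\tau_1}\!\!\int_0^{\tau\ell}(\varphi_1-\varphi_2)\,dt\,d\tau.$$

**Lemma 2.5.** *If $\liminf b(\omega)>0$, then $\omega\cdot\beta\to+\infty$.*

*Proof.* In this proof constants also depend on the lower bound for $b(\omega)$. For $k=1$ and $\xi=y_1-y_2$ we have $\xi_0(\tau_1\ell)=B_1(b(\omega)+o(1))$. By Lemma 2.4, $y_2'\le-cB_1$ and $y_3'=o(B_1)$ after the first collision. At time $t_2$ we thus have $y_3-y_2\ge cB_2$ and $y_3'-y_2'>0$.

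By (2.13), Lemma 2.4(b) applies for $k=2$ and $\xi=y_3-y_2$. In the same way it gives, at time $t_3$,

$$y_1-y_2\ge cB_2\ell\ge c\varepsilon^{-14},\qquad y_1'-y_2'\ge c\varepsilon^6.$$

As long as $y_1-y_2$ increases in $T_3$, all distances are at least $c\varepsilon^{-14}$. During this time, by (1.4), $v_1$ and $v_2$ change by at most $C(\ell\varepsilon^{28}+\varepsilon^{14})=o(\varepsilon^6)$. Hence $y_1-y_2$ increases on all of $T_3$, and (1.7) gives $\omega\cdot\beta\ge c\varepsilon^{-14}$. ∎

#### 2.3.3 The echo of the third encounter

From here on $r$, $r_{\min}$, $t_*$ and $\mu$ refer to $k=3$. Let

$$W=\mu\int_{T_3}\frac{q_{12}^\perp}{r^3}=\mu\beta\int_{T_3}\frac1{r^3},\qquad m_*=\frac{m_1m_2}{m_1+m_2},\qquad g_0=\frac{\lambda_+^2e_4^2m_*\Delta^2}{m_4}>0.$$

**Lemma 2.6.** *One has $|W|\le C$ with $C$ independent of $U$. If $\gamma$ is small, independently of $U$, then*

$$\big|b(\omega)-\tau_1\,\omega\cdot u-\gamma g_0\,\omega\cdot W\big|\le\tfrac12\gamma g_0|\omega\cdot W|+o(1).\tag{2.15}$$

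*Proof.* Put $w=\omega\cdot W$. For $j\le3$ we have $Y_j(\tau\ell)=o(1)$, locally uniformly in $\tau<\tau_3$. For $\tau_3<\tau\le\tau_3+2\gamma$, Lemma 2.3 shows that the transverse part of $q_{12}'(\tau\ell)$ is $W+o(1)$, again locally uniformly. This bounds $W$. With conservation of momentum it also gives, at these times,

$$\sum_{j\le3}e_jy_j'=m_*\Delta\,w+o(1),\qquad Y_j\le C|w|+o(1).$$

We integrate (2.12) with $i=4$ from $0$ to $\tau\ell$. For $\tau<\tau_3-h$ all deviating times precede the third encounter, so $Y_4(\tau\ell)=o(\vartheta)$. For $\tau_3-h<\tau\le\tau_3-h+\gamma$ only the advanced times have passed it, and by at most $(\gamma+o(1))\ell$. Therefore

$$\frac{y_4'(\tau\ell)}\vartheta=-\frac{\lambda_+e_4m_*\Delta}{m_4}\,w+O(\gamma|w|)+o(1),\qquad\frac{Y_4(\tau\ell)}\vartheta\le C|w|+o(1).$$

We insert this into (2.12) with $i=1,2$ and $j=4$, and use $\tau_3-2h=\tau_1-\gamma>0$. The result is

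$$\frac1{\vartheta^2}\int_0^{\tau\ell}(\varphi_1-\varphi_2)\,dt=\begin{cases}o(1),&0\le\tau<\tau_1-\gamma,\\g_0w+O(\gamma|w|)+o(1),&\tau_1-\gamma<\tau<\tau_1.\end{cases}$$

The constant in $O(\gamma|w|)$ does not depend on $\gamma$ or $U$. We choose $\gamma$ so that this term is at most $g_0|w|/2$ in modulus. The left hand side is bounded by (2.13), so we can integrate over $\tau$ and obtain (2.15). ∎

**Proof of Proposition 1.8.** We fix $\gamma$ as in Lemmas 2.3 and 2.6. It suffices to verify the assertions along arbitrary sequences.

(a) Since $W$ is bounded independently of $U$, we can choose $U$ so large that $|u|=U$ and (2.15) imply $b(u/U)\ge1+o(1)$. Lemma 2.5 then gives $u\cdot\beta\to\infty$.

(b) By (2.10), $\int_{T_3}r^{-3}$ is comparable to $r_{\min}^{-2}$, and $\int_{T_3}r^{-2}\le C/r_{\min}$. Hence $|\beta|\le Cr_{\min}$, and $|W|$ is comparable to $|\beta|/r_{\min}^2$. As $r_{\min}\ge c$, it follows that

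$$|W|\le C\min\{|\beta|,|\beta|^{-1}\}.$$

Next we show that $r_{\min}$ is bounded if $|\beta|\in\mathcal K$. Suppose that $r_{\min}\to\infty$ along a subsequence. Then $\int_{T_3}r^{-2}\to0$, so $q_{12}'$ converges uniformly on $T_3$ to a nonzero vector along the axis. Since $q_{12}(t_*)\perp q_{12}'(t_*)$, we get $|q_{12}^\perp(t_*)|=(1+o(1))r_{\min}$. Also $|q_{12}^\perp(t)-q_{12}^\perp(t_*)|=o(r(t))$ uniformly. Thus $\beta=q_{12}^\perp(t_*)+o(r_{\min})$ is unbounded, a contradiction. Consequently $|W|$ is bounded away from zero.

As $\beta$ is bounded, Lemma 2.5, applied to subsequences, gives $\limsup b(\omega)\le0$ for every choice of $\omega$. We apply this and (2.15) to both $\omega$ and $-\omega$. For $\omega\perp\beta$ we get $\omega\cdot u=o(1)$. For $\omega=\beta/|\beta|$ we get

$$\tfrac12\gamma g_0|W|-o(1)\le-\tau_1\,\omega\cdot u\le\tfrac32\gamma g_0|W|+o(1).$$

Together with the bounds for $|W|$, these relations prove (b). ∎

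#### 2.3.4 Multiple solutions

**Proof of Theorem 1.9.** (a) Let $g_1$ be the constant in Proposition 1.8(b) for $\mathcal K=\{1\}$. Choose $0<\varrho_1<1<\varrho_2$ such that $C_0\varrho_1$ and $C_0/\varrho_2$ are less than $g_1/2$. Take $\varepsilon$ so small that $2\varepsilon^2\le\delta$ and that Proposition 1.8 applies with $C'=U\varrho_2$, with $\mathcal K=\{1\}$ and with $\mathcal K=[\varrho_1,\varrho_2]$.

Fix $\chi$. We apply Lemma 1.4 to the parameter set

$$\Theta=\{(u,\varrho,\psi):|u|\le U,\ \varrho_1\le\varrho\le1,\ |\psi|\le\pi/4\}$$

and the data $(\chi,u)$. For $\Psi$ we take the nearest point projection onto $\Theta$ of

$$\Big(u-\beta(q)+\varrho(\cos\psi,\sin\psi),\quad\varrho-\big(|u|-\tfrac12g_1\big),\quad\psi+u_2\Big),$$

where $u=(u_1,u_2)$. We examine the three components at a fixed point.

If $\beta\ne\varrho(\cos\psi,\sin\psi)$, then $|u|=U$ and $\varrho(\cos\psi,\sin\psi)-\beta$ is a positive multiple of $u$. This gives $u\cdot\beta\le U\varrho_2$, contradicting Proposition 1.8(a). So $\beta=\varrho(\cos\psi,\sin\psi)$.

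By the angle estimate in Proposition 1.8(b), $u_1<0$. The same estimate gives $u_2<0$ if $\psi=\pi/4$, and $u_2>0$ if $\psi=-\pi/4$. Neither endpoint can therefore be fixed, and $u_2=0$.

Finally, $|u|>g_1/2$ if $\varrho=1$, and $|u|<g_1/2$ if $\varrho=\varrho_1$. Again neither endpoint can be fixed, so $|u|=g_1/2$.

We have found an admissible solution with $u=(-g_1/2,0)$ and $|\beta|<1$. We repeat the argument with $1\le\varrho\le\varrho_2$ and the second component $\varrho+(|u|-\frac12g_1)$. This gives an admissible solution with the same data and $|\beta|>1$. Since $\chi$ ranges over an open ball, undoing the scaling proves (a).

(b) We take $\chi=0$ and $u=(u_1,0)$ with $0\le u_1\le U$. We apply the planar version of Lemma 1.4, with $\Psi$ the projection of $u_1-\beta_1(q)+1$ onto $[0,U]$. At a fixed point, $\beta=(\beta_1,0)$.

If $\beta_1<1$, then $u_1=U$, contradicting Proposition 1.8(a). If $\beta_1=1$, then Proposition 1.8(b) gives $u_1<0$, which is impossible. Hence $\beta_1>1$, and so $u_1=0$.

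The data are thus collinear, while $\beta\ne0$. Rotations about the axis preserve the equations and the data, and they rotate $\beta$. They therefore produce pairwise different solutions. ∎

## 3 Discussion

We have shown that small energy makes Newtonian data sufficient for up to three like charges, but in general not for four. The proofs suggest an informal explanation of this threshold. At fixed small speed, a close encounter in a configuration of size $\ell$ amplifies a perturbation by a factor of order $\ell$. A signal sent to a distant charge and back is weakened by a factor of order $\ell^{-2}$. Three successive encounters outweigh this loss. They require three charges, and the mirror is a fourth.

The mechanism differs from the bifurcations observed numerically in [12], which occur at speeds close to that of light. It is closer to the multiple self-consistent motions that Echeverria, Klinkhammer and Thorne found for billiard balls in wormhole spacetimes [9]. The use of continuity to close a causal loop goes back to Wheeler and Feynman [14]. Theorem 1.9 does not depend on advanced forces, however. By time reversal it covers the Synge equations, where the two solutions have different pasts. It thus gives a negative answer to the many-body version of Driver's backwards problem [7].

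In our examples the light travel time across the system is comparable to the duration of the three collisions. They therefore do not conflict with expansions in the inverse speed of light for a fixed configuration. They show that small speeds and large distances alone cannot justify an exact instantaneous description. We have not optimized the exponents.

If $N\ge4$ and all ratios $e_i/m_i$ agree, the constant $g_0$ vanishes and the echo would have to be computed to higher order. This case remains open, as do charges of both signs and solutions with unbounded accelerations.
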